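\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nb}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\lec}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bka}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{Forward Self-Similar Solutions of the Navier--Stokes Equations\\
in Lipschitz Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. We construct forward self-similar solutions of the
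Navier--Stokes equations with no-slip boundary condition in every Lipschitz cone
in dimensions two and three, for all self-similar data that are square
integrable on the unit sphere. In the 3D half space we also prove almost optimal
pointwise decay for the solutions of Korobkov and Tsai.

\section{Introduction}

Let $n\in\{2,3\}$, let $\Si$ be a connected Lipschitz domain in the unit sphere
of $\R^n$ with nonempty boundary, and let
\[
K=\{r\si:\ r>0,\ \si\in\Si\}.
\]
Examples are the half plane, the planar sectors of opening less than $2\pi$, the
half space, wedges, and the circular cones $K_\alpha$ of half-opening
$\alpha\in(0,\pi)$. We study the Navier--Stokes equations
\begin{equation}\label{NS}
\pd_tu-\Delta u+u\cdot\nb u+\nb p=0,\quad \div u=0\quad\text{in }K\times(0,\infty),
\qquad u|_{\pd K}=0,\quad u|_{t=0}=a.
\end{equation}
A solution is {\bf self-similar} if $u(x,t)=\lambda u(\lambda x,\lambda^2t)$ for
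all $\lambda>0$. It then has the form
\begin{equation}\label{SS}
u(x,t)=\frac1{\sqrt{2t}}\,U\Big(\frac x{\sqrt{2t}}\Big),
\end{equation}
and its profile $U$ solves the Leray equations
\begin{equation}\label{Leray}
-\Delta U-U-x\cdot\nb U+U\cdot\nb U+\nb P=0,\quad \div U=0\quad\text{in }K,
\qquad U|_{\pd K}=0.
\end{equation}
We call the initial data $a$ {\bf admissible} if it is homogeneous of degree
$-1$, if $a|_\Si\in L^2(\Si)$, and if
\begin{equation}\label{adm}
\int_Ka\cdot\nb q\,dx=0\qquad\text{for all }q\in C_c^\infty(\R^n).
\end{equation}
Condition \eqref{adm} says that $\div a=0$ and that there is no flux through the
boundary or the vertex. The tangential part of $a$ need not vanish on $\pd K$.

For small data in the whole space and the half space, self-similar solutions
come from the contraction mapping theorem, see \cite{GM,Yam}. The first large
ones were found by Jia and \v Sver\'ak \cite{JS} in $\R^3$, for H\"older data.
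The data in $\R^3$ were later relaxed to $L^{3,\infty}$ \cite{BT1} and to
$L^2_{loc}$ \cite{CW,BT3}. The whole plane was treated recently by Albritton,
Guillod, Korobkov and Ren \cite{AGKR} and by Gui, Liu and Xie \cite{GLX1}, who
then reached $L^2_{loc}(\R^2\setminus\{0\})$ data in \cite{GLX2}. For $\R^n$ in
higher dimensions see \cite{LMZ,LZZ}.

In the presence of a boundary, Korobkov and Tsai \cite{KT} constructed large
self-similar solutions in $\R^3_+$ for $C^1$ data vanishing on the boundary.
Bradshaw and Tsai \cite{BT2} extended this to $L^{3,\infty}$ data, and Bradshaw,
Kukavica and O\.za\'nski \cite{BKO} to $L^2_{loc}$ data. All three papers depend
on explicit kernels for the Stokes system in the half space. Two questions are
left open in \cite{KT}: whether solutions exist in the other cones $K_\alpha$,
and whether the difference between $U$ and the profile of the Stokes flow has a
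pointwise decay bound in $\R^3_+$. We know of no answer to either, and of no
large-data result for self-similar solutions in a planar domain with boundary.

Write $\bka x=(1+|x|^2)^{1/2}$, and let $X$ be the closure in $H^1(K)$ of the
space $\cV$ of smooth divergence-free fields with compact support in $K$. Our
first theorem gives existence in all Lipschitz cones.

\begin{theorem}\label{th1}
For every admissible $a$ there is a self-similar solution $u$ of \eqref{NS},
smooth in $K\times(0,\infty)$, whose profile satisfies
\begin{equation}\label{main}
\int_K\bka x^{2-n}|\nb U|^2<\infty,\qquad
\lim_{R\to\infty}R^{2-n}\int_{K\cap\{R<|x|<2R\}}|U-a|^2=0.
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(i)] If $n=2$, then $\int_K|\nb U|^2=\frac12\int_\Si|a|^2$.
\item[\rm(ii)] If $n=2$, or if $n=3$ and $a|_\Si\in H^1_0(\Si)$, there is a
self-similar solution $u_0$ of the Stokes system with data $a$, whose profile
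$U_0$ satisfies $U-U_0\in X$. Thus, for all $t>0$,
\[
\norm{u(t)-u_0(t)}_{L^2(K)}=Ct^{\frac{n-2}4},\qquad
\norm{\nb(u(t)-u_0(t))}_{L^2(K)}=C't^{\frac{n-4}4}.
\]
In the case $n=3$ we also have $U,U_0\in L^{3,\infty}\cap L^6(K)$ and
$\nb U_0\in L^2(K)$.
\end{enumerate}
\end{theorem}

Our second theorem answers the question about decay. Here $A$ is the Stokes
operator in $\R^3_+$.

\begin{theorem}\label{th2}
Let $K=\R^3_+$, let $a$ be admissible and bounded on $\Si$, and let
$U_0=e^{-\frac12A}a$. Every weak solution $U$ of \eqref{Leray} with
$V=U-U_0\in X$ satisfies
\begin{equation}\label{dec1}
|U(x)|\le C\bka x^{-1},\qquad |V(x)|\le C\bka x^{-2}.
\end{equation}
If also $a\in C^1_{loc}(\overline K\setminus\{0\})$ and $a|_{\pd K}=0$, then
\begin{equation}\label{dec2}
|V(x)|\le C_\de\bka x^{-3+\de}\qquad\text{for every }\de>0.
\end{equation}
The constants depend on $U$. There are smooth data of this kind for which no
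such $V$ is $o(|x|^{-3})$.
\end{theorem}

{\it Comments on Theorems \ref{th1} and \ref{th2}}
\begin{enumerate}
\item No smallness, symmetry or convexity is assumed.

\item By \eqref{main}, $u(t)\to a$ in $L^2_{loc}(\overline K\setminus\{0\})$ as
$t\to0$, and $\nb u$ is locally square integrable in
$(\overline K\setminus\{0\})\times[0,\infty)$. If $n=3$, both statements hold up
to the vertex. So $L^2(\Si)$ is the largest data class for which solutions of
this type can exist.

\item The data of \cite{KT} lie in $H^1_0(\Si)$, so part (ii) extends the energy
estimates of \cite{KT} to cones. For $K=\R^3_+$, existence with $L^2$ data is
due to \cite{BKO}. That paper also proves a local energy inequality up to the
boundary, which we do not claim in a general cone. We also make no claim about
uniqueness or about $n\ge4$.

\item Theorem \ref{th2} applies to all the solutions constructed in \cite{KT},
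and to the self-similar solutions of \cite{BT2} with $a$ bounded on $\Si$. For
the whole space see \cite{JS,BP}. We do not know whether \eqref{dec2} holds with
$\de=0$.
\end{enumerate}

We now describe the proof of Theorem \ref{th1}, which uses neither a Green
tensor nor an estimate of the pressure. We write $U=W+V$, where $W$ is an
explicit divergence-free field obtained by mollifying $a$ at the angular scale
$1/|x|$. As in \cite{BT1,BT2}, we make $W$ small by cutting it off in a large
ball.

If $n=3$, the force in the equation for $V$ is square integrable only with the
weight $|x|^{-1}$. The product of $V$ and a weight is not divergence free, and we
correct it by a purely radial field, obtained by integrating along rays. This
correction keeps the no-slip condition in any cone. It is not small, but its
leading contributions to the energy identity have a good sign. The remaining
cubic term is critical and is controlled by Ladyzhenskaya's inequality on the
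two-dimensional set $\Si$.

If $n=2$, we start from the identity in part (i). Its whole-plane versions are
the basic estimates of \cite{AGKR,GLX1}. Those papers and \cite{GLX2} go on to
use the vorticity equation or Riesz transforms, which are not available to us.
We instead recover the $L^2$ norm of $V$ by another integration along rays.

Section \ref{S2} collects some facts about dilations. The a priori bounds are
proved in Section \ref{S3} and are used to construct $V$ in Section \ref{S4}.
The field $W$ is built in Section \ref{S5}. Theorems \ref{th1} and \ref{th2} are
proved in Sections \ref{S6} and \ref{S7}.

\section{Some properties of dilations in a cone}\label{S2}

We write $x=r\si$ with $r=|x|$, and denote by $v_r=v\cdot\si$ and $v_T=v-v_r\si$
the radial and tangential parts of a field $v$. The spherical gradient $\nb_\si$
acts on Cartesian components. The symbols $(\cdot,\cdot)$, $\norm\cdot$ and
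$\norm\cdot_p$ refer to $L^2(K)$ and $L^p(K)$. The $L^2(\Si)$ and $H^1(\Si)$
norms of $\si\mapsto f(r\si)$ are $\norm{f(r)}_\Si$ and $\norm{f(r)}_{1,\Si}$,
and $\norm a_\Si=\norm{a(1)}_\Si$. We put $(\nb\vp)_{ij}=\pd_i\vp_j$ and
\[
\La=1+x\cdot\nb,\qquad \La'=n-1+x\cdot\nb,\qquad
Y=\{\vp\in X:\ x\cdot\nb\vp\in L^2(K)\},
\]
and give $Y$ the graph norm. Note that $-(\La v,\vp)=(v,\La'\vp)$ for
$\vp\in\cV$.

A {\bf weak solution} of \eqref{Leray} is a divergence-free field $U$ whose
extension by zero lies in $H^1_{loc}(\R^n)$ and which satisfies
\begin{equation}\label{weak}
(\nb U,\nb\vp)+(U,\La'\vp)=(U\otimes U,\nb\vp)\qquad\forall\vp\in\cV.
\end{equation}

\begin{lemma}\label{dens}
{\rm(a)} $\cV$ is dense in $Y$.

{\rm(b)} If $V\in X$ and $G\in L^2(K)$ satisfy
\begin{equation}\label{lin}
(\nb V,\nb\vp)+(V,\La'\vp)=(G,\nb\vp)\qquad\forall\vp\in\cV,
\end{equation}
then \eqref{lin} holds for all $\vp\in Y$, and
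$\norm{\nb V}^2+(\frac n2-1)\norm V^2=(G,\nb V)$.

{\rm(c)} If $n=3$, every divergence-free $\vp\in H^1_0(K)$ belongs to $X$.
\end{lemma}

\begin{proof}
The maps $D_s\vp=e^{ns/2}\vp(e^s\cdot)$ form a unitary group on $L^2(K)$ with
generator $x\cdot\nb+\frac n2$. They preserve $\cV$ and are strongly continuous
on $X$ and $Y$. Let $J_\de=\int k_\de(s)D_s\,ds$, where $k_\de$ is an even
mollifier on $\R$. Since
\[
\big(x\cdot\nb+\tfrac n2\big)J_\de=-\int k_\de'(s)D_s\,ds,
\]
the operator $J_\de$ is bounded from $X$ to $Y$. It preserves $\cV$, so
$J_\de\vp$ is in the $Y$-closure of $\cV$ for every $\vp\in X$. If $\vp\in Y$,
then $J_\de\vp\to\vp$ in $Y$. This proves (a) and the first part of (b). The
displayed operator is skew-symmetric because $k'_\de$ is odd. Taking
$\vp=J_\de V$ and letting $\de\to0$ gives the identity in (b).

For (c), note that $\vp/r\in L^2$ by Hardy's inequality, and that $\vp$ has no
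flux through any sphere centered at the origin. Let $\eta$ be a radial cutoff,
equal to $1$ for $2\de<r<1/\de$ and supported in $\de\le r\le2/\de$, with
$|\nb\eta|\lec1/r$. Then $\vp\cdot\nb\eta$ has mean zero on each of the two
transition regions, which are dilates of one bounded Lipschitz domain.
Bogovskii's theorem \cite[\S III.3]{Galdi} gives a field $z\in H^1_0$ of these
regions with $\div z=\vp\cdot\nb\eta$. Its $H^1$ norm is controlled by the $L^2$
norms of $\vp$ and $\vp/r$ there, so $\eta\vp-z\to\vp$ in $H^1$ as $\de\to0$.
Finally, $\eta\vp-z$ is divergence free and lies in $H^1_0$ of a bounded
Lipschitz subdomain of $K$. Hence it is in $X$ by \cite[\S III.4]{Galdi}.
\end{proof}

For $n=3$ we will use the following operator, of the kind that appears in the
Poincar\'e lemma:
\[
T\psi(x)=\int_0^1\tau\,\psi(\tau x)\,d\tau=\frac1{r^2}\int_0^r\rho\,\psi(\rho\si)\,d\rho .
\]
It satisfies $\La'T\psi=\psi$. Let $Z_R$ be the set of fields $\psi\in L^2(K)$
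that vanish for $r<R/2$, belong to $H^1_0(\Si)$ on almost every sphere, and
satisfy
\[
[\psi]^2:=\int_0^\infty r\norm{\psi(r)}_{1,\Si}^2\,dr<\infty .
\]

\begin{lemma}\label{T}
Let $n=3$ and $\psi\in Z_R$. Then $T\psi\in Z_R\cap H^1_0(K)$, and
\begin{gather}
[T\psi]\le[\psi],\qquad \norm{T\psi(r)}_{1,\Si}\le[\psi]/r,\label{T1}\\
r|\nb T\psi|\le|\nb_\si T\psi|+2|T\psi|+|\psi|,\qquad
\int_Kr|\nb T\psi|^2\lec[\psi]^2.\label{T2}
\end{gather}
The first bound in \eqref{T1} also holds with $\norm\cdot_\Si$ in place of
$\norm\cdot_{1,\Si}$ in the definition of $[\,\cdot\,]$. If $\div\psi=0$, then
$T\psi\in Y$.
\end{lemma}

\begin{proof}
We have $[\psi(\tau\cdot)]=\tau^{-1}[\psi]$ and
$\norm{\psi(\tau\cdot)}=\tau^{-3/2}\norm\psi$. Minkowski's inequality gives
$[T\psi]\le[\psi]$, its $L^2$ version, and $\norm{T\psi}\le2\norm\psi$. The
second bound in \eqref{T1} is the Cauchy--Schwarz inequality in $\rho$. Estimate
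\eqref{T2} follows from $r\pd_rT\psi=\psi-2T\psi$. So $T\psi$ is in $H^1(K)$,
vanishes near the vertex, and has zero trace on the lateral boundary. If
$\div\psi=0$ then $\div T\psi=0$, and Lemma \ref{dens}(c) applies.
\end{proof}

\section{A priori bounds for Leray equations}\label{S3}

The initial data enter only through the next lemma, which is proved in Section
\ref{S5}.

\begin{lemma}[Boundary data at infinity]\label{ext}
For each $L\ge1$ there is a linear map $a\mapsto(W_L,F_L)$ on admissible data
with the following properties. The field $W_L$ is smooth and divergence free.
It vanishes for $r\le L$ and near $\pd K$, and $W_L-W_{L'}\in\cV$. The tensor
$F_L$ vanishes for $r\le L$, and $(\La W_L,\vp)=(F_L,\nb\vp)$ for all
$\vp\in\cV$. Moreover:
\begin{enumerate}
\item[\rm(a)] $rW_L(r\,\cdot)\to a|_\Si$ in $L^2(\Si)$ as $r\to\infty$, and
$\norm{W_L}_\infty\to0$ as $L\to\infty$.
\item[\rm(b)] $\displaystyle\int_Kr^{2-n}\big(|\nb W_L|^2+|F_L|^2\big)\le C_L\norm a_\Si^2$
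and $\displaystyle\int_Kr^{2-n}|W_L|^4\le C_L\norm a_\Si^4$.
\item[\rm(c)] If $a|_\Si\in H^1_0(\Si)$, then, with $C$ independent of $L$,
\begin{align*}
\norm{W_L(r)}_{1,\Si}+\norm{\La W_L(r)}_\Si+r\norm{\nb W_L(r)}_\Si&\le C/r&&(r>0),\\
\norm{\La W_L(r)}_\Si+\norm{F_L(r)}_\Si&\le C/r^2&&(r\ge2L).
\end{align*}
\end{enumerate}
\end{lemma}

With $W=W_L$, $F=F_L$ and $U=W+V$, equation \eqref{weak} becomes
\begin{equation}\label{Veq}
(\nb V,\nb\vp)+(V,\La'\vp)=(V\otimes V+W\otimes V+V\otimes W+G,\nb\vp)
\qquad\forall\vp\in\cV,
\end{equation}
where $G=F-\nb W+W\otimes W$.

\subsection{The weighted bound in three dimensions}

For $R\ge1$ put
\[
\om=\om_R=\frac1{\max(r,R)},\qquad \norm f_\om^2=\int_K\om|f|^2,\qquad
\norm f_*^2=\int_K\om^{-1}|f|^2 .
\]

\begin{theorem}[Weighted a priori bound]\label{apriori}
Let $n=3$. There is a constant $C_0\ge4$, depending only on $\Si$, with the
following property. Let $\norm W_\infty\le C_0^{-1}$ and $G\in L^2(K)$ be
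arbitrary, and let $V\in X$ solve \eqref{Veq}. If $R\ge C_0$ and
$\norm G_{\om_R}\le C_0^{-2}$, then
\[
\norm V_{\om_R}+\norm{\nb V}_{\om_R}\le C_0\norm G_{\om_R}.
\]
\end{theorem}

\begin{proof}
Let $R\ge1$ be arbitrary for the moment. Implicit constants depend only on
$\Si$. Put
\[
D=\norm{\nb V}_\om,\quad E=\norm V_\om,\quad N=D+E,\quad
Q^2=\frac1R\int_{K\cap B_R}|V|^2,\quad
\Xi=\norm G_\om+\norm W_\infty E+N^2 .
\]
Since $\om$ is comparable to $1/r$ for $r>R/2$, and $|\nb\om|\le\om/R$, we have
\begin{equation}\label{basic}
\int_{R/2}^\infty\Big(r\norm{V(r)}_\Si^2+\frac1r\norm{V(r)}_{1,\Si}^2\Big)dr\lec N^2,
\qquad \norm{\om^{1/2}V}_{H^1(K)}\lec N.
\end{equation}

{\it Step 1. The test functions.} Let $\vartheta$ be one of the radial weights
\[
\vartheta_1=\om,\qquad \vartheta_2=\om\cdot\min\{1,(2r/R-1)_+\},
\]
and define
\[
y=-r\vartheta'V_r\,\si,\qquad z=Ty=\frac{\Phi}{r^2}\,\si,\qquad
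\Phi(r\si)=-\int_0^r\rho^2\vartheta'(\rho)V_r(\rho\si)\,d\rho .
\]
We write $y_j,z_j,\Phi_j$ when $\vartheta=\vartheta_j$. Since
$\div z=r^{-2}\pd_r\Phi=-\vartheta'V_r$, the field $\vartheta V+z$ is divergence
free. By \eqref{basic}, the fields $y_1$, $y_2$ and $\vartheta_2V$ lie in $Z_R$
and their norms $[\,\cdot\,]$ are $\lec N$. Set
\[
\vp_1=\om V+z_1,\qquad \psi=\vartheta_2V+z_2,\qquad \vp_2=T\psi .
\]
As $r\om\le1$, Lemmas \ref{dens}(c) and \ref{T} show that $\vp_1,\vp_2\in Y$ and
\begin{equation}\label{star}
\norm{\nb z_1}_*+\norm{\nb\vp_1}_*+\norm{\nb\vp_2}_*\lec N.
\end{equation}
The tensor on the right side of \eqref{Veq} is in $L^2(K)$. So both $\vp_j$ may
be used in \eqref{Veq}, by Lemma \ref{dens}(b).

{\it Step 2. The right side.} We claim that
\begin{equation}\label{rhs}
|(V\otimes V+W\otimes V+V\otimes W+G,\nb\vp_j)|\lec\Xi N,\qquad j=1,2.
\end{equation}
By \eqref{star}, only $V\otimes V$ needs attention. Sobolev's inequality and
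\eqref{basic} give
\begin{equation}\label{cube}
\int_{r>R/2}\frac{|V|^3}{r^2}\,dx\lec\norm{\om^{1/2}V}_3^3\lec N^3.
\end{equation}
This bounds $(V\otimes V,\nb(\om V))=\frac12\int|V|^2V\cdot\nb\om$.

Now let $\vp$ be $z_1$ or $\vp_2$. It vanishes for $r<R/2$. By \eqref{T1} and
\eqref{T2},
\[
r|\nb\vp|\lec f+|V|/r,\qquad\text{where }\norm{f(r)}_\Si\lec N/r .
\]
Here $f=|\nb_\si\vp|+|\vp|+|z_2|$. The contribution of $|V|/r$ to
$\int|V|^2|\nb\vp|$ is bounded by \eqref{cube}. By Ladyzhenskaya's inequality on
$\Si$ and \eqref{basic}, the contribution of $f$ is at most
\[
\int_{R/2}^\infty r\norm{V(r\cdot)}_{L^4(\Si)}^2\norm{f(r)}_\Si\,dr
\lec N\int_{R/2}^\infty\norm{V(r)}_\Si\norm{V(r)}_{1,\Si}\,dr\lec N^3 .
\]
This proves \eqref{rhs}.

{\it Step 3. Testing with $\vp_1$.} The function $\om+r\om'$ equals $1/R$ for
$r<R$ and vanishes for $r>R$. Integration by parts and $\La'z_1=y_1$ give
\[
(V,\La'\vp_1)=\frac12\int_K(\om+r\om')|V|^2+(V,y_1)
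=\frac12Q^2+\int_{r>R}\frac{V_r^2}r\,dx\ge\frac12Q^2 .
\]
Also $(\nb V,\nb(\om V))\ge D^2-DE/R$.

It remains to estimate $(\nb V,\nb z_1)$ from below. Write $z_1=\zeta\si$, where
$\zeta=\Phi_1/r^2$ vanishes for $r<R$. Since
$\nb_\si V_r=(\nb_\si V)\si+V_T$, we have pointwise
\[
\nb V:\nb z_1=\frac{\nb_\si V_r\cdot\nb_\si\zeta}{r^2}
+O\Big(|\nb V|\Big(|\pd_r\zeta|+\frac{|\zeta|}r\Big)+\frac{|V|\,|\nb\zeta|}r\Big).
\]
By $r\pd_rz_1=y_1-2z_1$ and the $L^2$ version of \eqref{T1},
\[
\norm{\pd_r\zeta}_*^2+\norm{\zeta/r}_*^2\lec\int_R^\infty r\norm{y_1(r)}_\Si^2\,dr
\le\frac{E^2}{R^2}.
\]
Together with \eqref{star}, this shows that the error terms integrate to
$O(N^2/R)$. For the main term we use $\pd_r\Phi_1=V_r$ for $r>R$, and
$\Phi_1=0$ at $r=R$. Its integral over $K$ equals
\[
\frac12\int_R^\infty\frac1{r^2}\,\frac d{dr}\norm{\nb_\si\Phi_1(r)}_\Si^2\,dr,
\]
which is nonnegative by integration by parts, because $r^{-2}$ is decreasing.
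From \eqref{Veq} and \eqref{rhs} we conclude that
\begin{equation}\label{first}
D^2+Q^2\lec\Xi N+N^2/R.
\end{equation}

{\it Step 4. Testing with $\vp_2$.} Since $\La'\vp_2=\psi$, equation \eqref{Veq}
with \eqref{star} and \eqref{rhs} gives
\[
(V,\psi)\le C(DN+\Xi N).
\]
On the other hand, $(V,\vartheta_2V)\ge E^2-Q^2$ and
\[
(V,z_2)=\int_{R/2}^\infty\int_\Si V_r\Phi_2\,d\si\,dr .
\]
For $R/2<r<R$ we have $|r^2\vartheta_2'|\le2$. Hence
\[
\sup_{r\le R}\norm{\Phi_2(r)}_\Si\le2\int_{R/2}^R\norm{V(r)}_\Si\,dr\lec Q,
\]
and this range of $r$ contributes $O(Q^2)$ to $(V,z_2)$. For $r>R$ we have
$V_r=\pd_r\Phi_2$, so this range contributes at least
$-\frac12\norm{\Phi_2(R)}_\Si^2\ge-CQ^2$. Therefore
$E^2\lec Q^2+D(D+E)+\Xi N$, and so
\begin{equation}\label{second}
E^2\lec Q^2+D^2+\Xi N.
\end{equation}

{\it Step 5. Conclusion.} By \eqref{first} and \eqref{second},
$N\lec\Xi+N/R$. If $\norm W_\infty\le C_0^{-1}$ and $R\ge C_0$, with $C_0$ large,
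we can absorb two terms and obtain
\begin{equation}\label{quad}
N(R)\le C_1\big(\norm G_{\om_R}+N(R)^2\big),
\end{equation}
where $C_1$ depends only on $\Si$. We also require $C_0\ge3C_1$.

Let $R$ be as in the statement. For all $R'\ge R$ we have
$\norm G_{\om_{R'}}\le(3C_1)^{-2}$, and then \eqref{quad} excludes the value
$N(R')=1/(2C_1)$. The function $N(R')$ is continuous, and it tends to $0$ as
$R'\to\infty$ because $V\in H^1(K)$. Hence $N(R)<1/(2C_1)$, and \eqref{quad}
gives $N(R)\le2C_1\norm G_{\om_R}$.
\end{proof}

\subsection{The energy identity in two dimensions}

For $n=2$ we have $\La'=\La$, and the identity of Lemma \ref{dens}(b) does not
contain $\norm V$. The next lemma recovers this norm.

\begin{lemma}\label{S}
Let $n=2$. For every $G\in L^2(K)$, equation \eqref{lin} has a unique solution
$V=SG\in X$. It satisfies $\norm{\nb V}\le\norm G$ and
\begin{equation}\label{Sest}
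\norm V^2\le2\norm G\,\norm{\nb V}.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness and the gradient bound follow from Lemma \ref{dens}(b). For
$\mu>0$, the Galerkin method in $\cV$ gives $V_\mu\in X$ with
$\norm{\nb V_\mu}^2\le(G,\nb V_\mu)$ and
\[
(\nb V_\mu,\nb\vp)+(V_\mu,(\La'+\mu)\vp)=(G,\nb\vp).
\]
This holds for all $\vp\in Y$ by Lemma \ref{dens}(a). We choose
\[
\vp=\int_0^1\tau^\mu V_\mu(\tau\cdot)\,d\tau .
\]
The integral converges in $X$, because
$\norm{V_\mu(\tau\cdot)}=\tau^{-1}\norm{V_\mu}$ and the Dirichlet norm is
dilation invariant. Moreover $(\La'+\mu)\vp=V_\mu$, so $\vp\in Y$, and
$\norm{\nb\vp}\le\norm{\nb V_\mu}$. Hence
\[
\norm{V_\mu}^2=(G-\nb V_\mu,\nb\vp)\le2\norm G\,\norm{\nb V_\mu}.
\]
Along a sequence $\mu\to0$, the fields $V_\mu$ converge weakly in $X$ to a
solution $V$ of \eqref{lin}. Since
$\limsup\norm{\nb V_\mu}^2\le(G,\nb V)=\norm{\nb V}^2$, we get \eqref{Sest}.
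\end{proof}

\begin{theorem}[Energy identity]\label{ident}
Let $n=2$, let $a$ be admissible, and let $W=W_1$, $F=F_1$. For $G\in L^2(K)$,
the field $U=W+S(F-\nb W+G)$ satisfies
\begin{equation}\label{id}
\norm{\nb U}^2=\tfrac12\norm a_\Si^2+(G,\nb U).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{ext}(b) and \ref{S}, both sides are continuous in
$a|_\Si\in L^2(\Si)$. The admissible data are the radial fields with mean zero on
$\Si$ (see Section \ref{S5}), so by density we may assume $a|_\Si\in H^1_0(\Si)$.
Then $\La W\in L^2(K)$, and $V=U-W\in X$ satisfies
\[
(\nb U,\nb\vp)+(V,\La\vp)-(\La W,\vp)=(G,\nb\vp)\qquad\forall\vp\in\cV .
\]
Lemma \ref{dens}(b) gives
\[
(\nb U,\nb V)-(\La W,V)=(G,\nb V).
\]
Next take $\vp=W-W_L\in\cV$ and let $L\to\infty$. By Lemma \ref{ext}(c),
$\norm{\nb W_L}\to0$ and $(\La W,W_L)\to0$. Also $\La W_L$ is bounded in $L^2$ and
supported in $r\ge L$, so $(V,\La W_L)\to0$. Therefore
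\[
(\nb U,\nb W)+(V,\La W)-(\La W,W)=(G,\nb W).
\]
We add the last two identities. Since $\La W=\pd_r(rW)$, Lemma \ref{ext}(a) gives
\[
(\La W,W)=\frac12\int_0^\infty\frac d{dr}\norm{rW(r)}_\Si^2\,dr=\frac12\norm a_\Si^2,
\]
and \eqref{id} follows.
\end{proof}

\section{Existence for Leray equations}\label{S4}

\begin{theorem}[Existence in three dimensions]\label{ex3}
Let $n=3$ and let $a$ be admissible. For $L$ large, \eqref{Leray} has a weak
solution $U=W_L+V$ with
\[
\int_K\bka x^{-1}\big(|V|^2+|\nb V|^2\big)<\infty .
\]
If $a|_\Si\in H^1_0(\Si)$, we can take $V\in X$.
\end{theorem}

\begin{proof}
Fix $L$ so that $W=W_L$ satisfies $\norm W_\infty\le C_0^{-1}\le1/4$. Put
$G=F_L-\nb W+W\otimes W$.

First consider \eqref{Veq} with $G$ replaced by any $G'\in L^2(K)$. A Galerkin
approximation $V$ in a finite-dimensional subspace of $\cV$ satisfies
\[
\norm{\nb V}^2+\tfrac12\norm V^2\le\tfrac12\norm V\norm{\nb V}+\norm{G'}\norm{\nb V}.
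\]
By Brouwer's theorem these approximations exist, and they are bounded in $X$. By
local compactness a subsequence converges weakly to a solution in $X$. If
$a|_\Si\in H^1_0(\Si)$, then $G\in L^2(K)$ by Lemma \ref{ext}(c), and we take
$G'=G$.

In general, let $V_k\in X$ be a solution for $G'=G\mathbf 1_{B_k}$. Lemma
\ref{ext}(b) gives $\int_Kr^{-1}|G|^2<\infty$. By dominated convergence we can
fix $R\ge C_0$ with $\norm G_{\om_R}\le C_0^{-2}$. Theorem \ref{apriori} then
gives
\[
\norm{V_k}_{\om_R}+\norm{\nb V_k}_{\om_R}\le C_0^{-1}\qquad\text{for all }k .
\]
Extend $V_k$ by zero. A subsequence converges weakly in $H^1_{loc}(\R^3)$ and
strongly in $L^2_{loc}(\R^3)$. The limit $V$ is divergence free, vanishes outside
$K$, obeys the same bound, and solves \eqref{Veq}.
\end{proof}

\begin{theorem}[Existence in two dimensions]\label{ex2}
Let $n=2$, let $a$ be admissible, and put $U_0=W_1+S(F_1-\nb W_1)$. Then
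\eqref{Leray} has a weak solution $U=U_0+V$ with $V\in X$ and
\[
\norm{\nb U}^2=\tfrac12\norm a_\Si^2,\qquad
\norm V\lec\norm a_\Si+\norm a_\Si^2 .
\]
\end{theorem}

\begin{proof}
Put $m=\norm a_\Si$. We will use Ladyzhenskaya's inequality
$\norm f_4^2\lec\norm f\norm{\nb f}$ for $f\in X$. By Theorem \ref{ident} and
Lemmas \ref{ext}(b) and \ref{S}, we have $\norm{\nb U_0}^2=m^2/2$ and
$\norm{U_0}_4\lec m$.

Given $\tilde V\in X$, let $\tilde U=U_0+\tilde V$, and consider the linear
equation
\begin{equation}\label{Oseen}
V=S\big(\tilde U\otimes(U_0+V)\big),\qquad V\in X.
\end{equation}
For $f\in X$ or $f\in U_0+X$ we have
\begin{equation}\label{cancel}
(\tilde U\otimes f,\nb f)=\frac12\int_K\tilde U\cdot\nb|f|^2=0 .
\end{equation}
Indeed, the extension of $\tilde U$ by zero is divergence free, and the error
made by cutting off at radius $\rho$ is
$O(\rho^{-1/2}\norm{\tilde U}_4\norm f_4^2)$.

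The map $V\mapsto\tilde U\otimes V$ is compact from $X$ to $L^2$, since $\tilde U$
is an $L^4$-limit of bounded fields with compact support. If
$V=S(\tilde U\otimes V)$, then $\nb V=0$ by Lemma \ref{dens}(b) and
\eqref{cancel}, so $V=0$. By the Fredholm alternative, \eqref{Oseen} has a unique
solution $V=\Psi(\tilde V)$.

By \eqref{id} and \eqref{cancel}, $U=U_0+V$ satisfies $\norm{\nb U}^2=m^2/2$, so
$\norm{\nb V}\le2m$. If also $\norm{\nb\tilde V}\le2m$, then \eqref{Sest} gives
\[
\norm V^2\le4m\norm{\tilde U}_4\norm U_4\le C_2m^2\big(m+\norm{\tilde V}+\norm V\big).
\]
It follows that $\Psi$ maps the set
\[
\mathcal C=\{V\in X:\ \norm{\nb V}\le2m,\ \norm V\le m+3C_2m^2\}
\]
into itself. This set is convex, and compact and metrizable in the weak
topology.

Suppose that $\tilde V_k\rightharpoonup\tilde V$ in $\mathcal C$ and that, along a
subsequence, $\Psi(\tilde V_k)\rightharpoonup V$. The products in \eqref{Oseen}
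are bounded in $L^2$ and converge in $L^1_{loc}$, hence weakly in $L^2$. So
$V=\Psi(\tilde V)$, and $\Psi$ is weakly continuous on $\mathcal C$. The
Schauder--Tychonoff theorem gives a fixed point $V$, and $U=U_0+V$ satisfies
\eqref{weak}.
\end{proof}

\section{Boundary data at infinity in a cone}\label{S5}

In this section we prove Lemma \ref{ext}.

\subsection{A potential for the data}

Regard $a_r$ and $a_T$ as functions on $\Si$, extended by zero to the sphere. We
claim that there is a tangent field $b$ on the sphere, vanishing outside $\Si$
and depending linearly on $a$, such that
\begin{equation}\label{pot}
a_r=-\div_\si b,\qquad a_T=(n-2)\,b,\qquad \norm b_{L^2}\lec\norm a_\Si .
\end{equation}
To see this, take $q=q_1(r)q_2(\si)$ in \eqref{adm}, with
$q_1\in C_c^\infty(0,\infty)$. This gives $\div_\si a_T=-(n-2)a_r$ on the whole
sphere. If $n=3$, we take $b=a_T$. If $n=2$, then $a_T$ has a constant angular
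component on the circle, and so $a_T=0$. A radial $q$ equal to $1$ near the
origin then gives $\int_\Si a_r=0$. We take for $b$ the primitive of $-a_r$ that
vanishes outside $\Si$. Conversely, for $n=2$ these two conditions imply
\eqref{adm}.

Stereographic projection from a point outside $\overline\Si$ maps $\Si$ onto a
bounded Lipschitz domain $O\subset\R^{n-1}$, with coordinate $\xi$ and area
density $J$. To a tangent field $b$ we associate the field $\tilde b$ whose
components are $J$ times the coordinate components of $b$. Then
$\div\tilde b=J\div_\si b$. By \eqref{pot}, $\tilde b$ and $\div\tilde b$ are in
$L^2(\R^{n-1})$ and are supported in $\overline O$.

\subsection{Mollification at the scale $1/r$}

We use the classical one-sided mollifiers. Since $O$ is Lipschitz, there are a
finite smooth partition of unity $\{\eta_i\}$ near $\overline O$ and open balls
$B_i$ such that
\[
(\overline O\cap\operatorname{supp}\eta_i)+\de B_i\subset O\qquad(0<\de\le1).
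\]
Choose $\rho^i\in C_c^\infty(B_i)$ with $\int\rho^i=1$ and $\int\xi\rho^i=0$. This
is possible because $\rho^i$ may change sign. For a kernel $k$ put
$k_\de=\de^{1-n}k(\cdot/\de)$ and $k^\sharp=\div(\xi k)$. For $g\in L^2(\R^{n-1})$,
\begin{equation}\label{sharp}
r\pd_r(k_{1/r}*g)=k^\sharp_{1/r}*g=\frac1r\div\big((\xi k)_{1/r}*g\big).
\end{equation}
Note that $\int k^\sharp=0$ and $\int\xi k^\sharp=-\int\xi k$. If
$\kappa\in C_c^\infty$ has mean zero, Plancherel's theorem gives
\begin{equation}\label{LP}
\int_0^\infty\norm{\kappa_{1/r}*g}_{L^2}^2\,\frac{dr}r\lec\norm g_{L^2}^2,\qquad
\norm{\kappa_{1/r}*g}_{L^2}\lec\frac1r\norm{\nb g}_{L^2}.
\end{equation}

Fix a smooth function $\chi$ that equals $0$ on $(0,1]$ and $1$ on $[2,\infty)$.
Define a tangent field $\beta(r,\cdot)$, and then $W_L$, by
\[
\tilde\beta=\chi\Big(\frac rL\Big)\sum_i\rho^i_{1/r}*(\eta_i\tilde b),\qquad
h=-(\div_\si\beta)\,\si+(r\pd_r+n-2)\beta,\qquad W_L=\frac hr .
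\]
Then
\[
r^2\div W_L=(r\pd_r+n-2)h_r+\div_\si h_T=0 .
\]
The field $W_L$ is smooth and vanishes for $r\le L$. By the choice of $B_i$ it
vanishes near $\pd K$. It does not depend on $L$ for $r\ge2L$, so
$W_L-W_{L'}\in\cV$.

To define $F_L$, let $\Theta(r,\cdot)\in H^1_0(\Si)$ solve
$-\Delta_\si\Theta=(\La W_L)(r\,\cdot)$ componentwise, and put
$F_L=r\nb_\si\Theta$. Then $(\La W_L,\vp)=(F_L,\nb\vp)$ for $\vp\in\cV$. Since
$\La W_L=\pd_rh$,
\begin{equation}\label{Fest}
\norm{F_L(r)}_\Si\lec\norm{r\pd_rh}_{H^{-1}(\Si)} .
\end{equation}

\subsection{Estimates}

Each Cartesian component of $h$ is a finite sum of terms
\begin{equation}\label{terms}
m(r/L)\,c(\xi)\,(k_{1/r}*g)(\xi).
\end{equation}
Here $m(s)$ is $\chi(s)$ or $s\chi'(s)$, and $c$ is smooth on $\overline O$. The
kernel $k$ is $\rho^i$ or $(\rho^i)^\sharp$, so that $\int\xi k=0$. The function
$g$ is $\div(\eta_i\tilde b)$ or a component of $\eta_i\tilde b$, so that
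$\norm g_{L^2}\lec\norm a_\Si$.

As $r\to\infty$, we have $k_{1/r}*g\to(\int k)\,g$ in $L^2$. By \eqref{pot} this
gives $h\to a|_\Si$. Since $n\le3$, the Cauchy--Schwarz inequality gives
\[
r^{-1}\norm{k_{1/r}*g}_{L^\infty}\lec\sup_\xi\norm g_{L^2(B(\xi,C/r))}\to0
\qquad(r\to\infty).
\]
This proves (a).

From \eqref{terms} and \eqref{sharp}, with sums taken over the terms
\eqref{terms},
\[
\norm h_\Si+\norm{r\pd_rh}_\Si\lec\norm a_\Si,\qquad
\norm{\nb_\si h}_\Si\lec\norm a_\Si+r\sum\norm{(\nb k)_{1/r}*g}_{L^2}.
\]
So \eqref{LP} gives $\int_1^\infty r^{-3}\norm h_{1,\Si}^2\,dr\lec\norm a_\Si^2$.
Now
\begin{align*}
\int_Kr^{2-n}|\nb W_L|^2&\lec\int_1^\infty r^{-3}\big(\norm h_{1,\Si}^2+\norm{r\pd_rh}_\Si^2\big)\,dr,\\
\int_Kr^{2-n}|W_L|^4&\lec\int_1^\infty r^{-3}\norm h_\Si^2\norm h_{1,\Si}^2\,dr,
\end{align*}
where the second line uses Ladyzhenskaya's inequality and $\dim\Si\le2$. This
gives the bounds for $W_L$ in (b).

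For $r\le2L$, \eqref{Fest} gives $\norm{F_L(r)}_\Si\lec\norm a_\Si$. For $r\ge2L$
the factor $m$ is constant, and \eqref{sharp} and \eqref{Fest} give
\begin{equation}\label{F2}
\norm{F_L(r)}_\Si\lec\frac1r\sum\norm{(\xi k)_{1/r}*g}_{L^2}.
\end{equation}
The kernels $\xi k$ have mean zero. Hence \eqref{LP} bounds
$\int_Kr^{2-n}|F_L|^2=\int r\norm{F_L(r)}_\Si^2\,dr$, and (b) is proved.

Finally, if $a|_\Si\in H^1_0(\Si)$, then $\tilde b$ and $\div\tilde b$ are in
$H^1(\R^{n-1})$, and so is every $g$. Then $\norm h_{1,\Si}$ is bounded uniformly
in $r$ and $L$, which gives the first line of (c). The second line follows from
the second bound in \eqref{LP}, applied to $k^\sharp$ in \eqref{sharp} and to
$\xi k$ in \eqref{F2}. This completes the proof of Lemma \ref{ext}. \qed

\section{Self-similar solutions in a cone}\label{S6}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $U$ be the weak solution given by Theorem \ref{ex3} or Theorem \ref{ex2}. It
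solves the stationary Navier--Stokes system with the lower-order force
$U+x\cdot\nb U$. The interior regularity theory for $n\le3$
\cite[Chapter IX]{Galdi} and a bootstrap show that $U$ and its pressure are
smooth in $K$. So \eqref{SS} defines a smooth self-similar solution, with zero
trace on $\pd K$.

In both dimensions $U=W_L+V$ for some $L$, where
\[
\int_K\bka x^{2-n}\big(|V|^2+|\nb V|^2\big)<\infty .
\]
Together with Lemma \ref{ext}(a),(b), this proves \eqref{main}. By scaling, the
second part of \eqref{main} is the convergence $u(t)\to a$ in
$L^2_{loc}(\overline K\setminus\{0\})$. For $n=3$, summing over dyadic annuli
gives $R^{-1}\int_{K\cap B_R}|U-a|^2\to0$, which is convergence up to the vertex.
In that case we also have
\[
\int_0^{1/2}\!\!\int_{K\cap B_1}|\nb u|^2\,dx\,dt=\int_K\frac{|\nb U|^2}{\max(1,|x|)}\,dx<\infty .
\]
For $n=2$, the same change of variables shows that
$\int_0^\infty\int_{K\cap\{1<|x|<2\}}|\nb u|^2$ is a constant multiple of
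$\norm{\nb U}^2$. This justifies Comment 2.

For $n=2$, parts (i) and (ii) are contained in Theorem \ref{ex2}. Indeed, $U_0$
solves \eqref{weak} with zero right side, and it attains the data $a$ because
$U_0-W_1\in X$.

Let $n=3$ and $a|_\Si\in H^1_0(\Si)$. Then $V\in X$. The Galerkin method gives a
solution $V_0\in X$ of \eqref{lin} with $G=F_L-\nb W_L\in L^2$, and we put
$U_0=W_L+V_0$. By Lemma \ref{ext}(c), $\nb W_L\in L^2$ and
$\norm{W_L(r\cdot)}_{L^6(\Si)}\lec1/r$. Since $W_L$ vanishes for $r\le1$, the
latter bound implies $W_L\in L^{3,\infty}\cap L^6$. As $X\subset L^3\cap L^6$,
part (ii) follows.
\end{proof}

\section{Pointwise decay in the half space}\label{S7}

Let $K=\R^3_+$ and $U_0=e^{-\frac12A}a$. If $|a(x)|\lec1/|x|$, then Solonnikov's
formula for $e^{-tA}a$ gives
\begin{equation}\label{U0}
|U_0(x)|\lec\bka x^{-1}.
\end{equation}
This is the case $k=0$ of the computation in \cite[\S5.1]{KT}, which uses only
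the size of $a$. If moreover $a\in C^1_{loc}(\overline K\setminus\{0\})$ and
$a|_{\pd K}=0$, then by \cite[Lemma 5.1]{KT}, for all small $\de>0$,
\begin{equation}\label{dU0}
|\nb U_0(x)|\lec_\de x_3^{-\de}\bka x^{2\de-2}.
\end{equation}

Let $\mathbb P$ be the Helmholtz projection, and let $\cG(x,y,t)$ be the kernel of
$e^{-tA}\mathbb P$. We use the following estimates of Kang, Lai, Lai and Tsai
\cite[Proposition 1.1]{KLLT}. With $\tau=\sqrt{2t}$ and $x^*=(x_1,x_2,-x_3)$,
\begin{equation}\label{Green}
|\cG|\lec\frac1{(|x-y|+\tau)^3},\qquad
|\nb_y\cG|\lec k_\tau(x,y):=\frac1{(|x-y|+\tau)^4}+\frac1{(|x^*-y|+\tau)^3(y_3+\tau)}.
\end{equation}
Using $|x-y|\le|x^*-y|$ for the first bound, and integrating first in $(y_1,y_2)$
for the second, we get
\begin{equation}\label{kest}
k_\tau(x,y)\lec\frac1{\tau(|x-y|+\tau)^3},\qquad \int_Kk_\tau(x,y)\,dy\lec\frac1\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
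By \eqref{U0} and $V\in X$, we have $U\in L^4\cap L^6$. The field
$v=u-e^{-tA}a$ is a finite-energy solution of the Stokes system with zero initial
data and force $-\div(u\otimes u)$, where $\norm{u\otimes u}=Ct^{-1/4}$. Hence it
is given by Duhamel's formula. At $t=1/2$ this reads $V=\cB(U\otimes U)$, where
\[
(\cB F)_i(x)=\frac12\int_0^1\!\!\int_K\pd_{y_k}\cG_{ij}\Big(x,y,\frac{\tau^2}2\Big)\,
\frac1s\,F_{kj}\Big(\frac y{\sqrt s}\Big)\,dy\,ds,\qquad \tau=\sqrt{1-s}.
\]

{\it Step 1. Boundedness.} Let $0<\frac1p-\frac1q<\frac13$. By \eqref{kest} and
Young's inequality,
\[
\norm{\cB F}_q\lec\norm F_p\int_0^1\tau^{-1-3(\frac1p-\frac1q)}s^{-1+\frac3{2p}}\,ds\lec\norm F_p .
\]
The choice $(p,q)=(3,12)$ gives $U\in L^{12}$, and then $(p,q)=(6,\infty)$ gives
$U,V\in L^\infty$.

{\it Step 2. A first rate of decay.} Let $M(R)=\sup_{|x|\ge R}|U(x)|$. For
$|x|\ge R\ge1$, we split the $y$-integral at $|y|=R/2$ and use H\"older's
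inequality with exponents $8/7$ and $8$.

On $|y|<R/2$, the $L^{8/7}$ norm of $k_\tau(x,\cdot)$ is $O(\tau^{-1}R^{-3/8})$. On
$|y|\ge R/2$ it is $O(\tau^{-11/8})$, and there $|y|/\sqrt s\ge R/2$. The $L^8$
norm of $s^{-1}F(\cdot/\sqrt s)$ carries the factor $s^{-13/16}$. The integrals
in $s$ converge, and with \eqref{U0} we obtain
\[
M(R)\lec R^{-3/8}+\norm U_{L^{16}(|x|\ge R/2)}^2\lec R^{-3/8}+M(R/2)^{3/2}.
\]
The last step interpolates between $L^4$ and $L^\infty$. The first inequality
shows that $M(R)\to0$. Hence $M(R)\le CR^{-3/8}+\frac12M(R/2)$ for large $R$, and
iteration gives $|U(x)|\lec\bka x^{-3/8}$.

{\it Step 3. Improving the rate.} We claim that, for $0<\beta<3$,
\begin{equation}\label{weight}
|F(x)|\le|x|^{-\beta}\quad\Longrightarrow\quad|\cB F(x)|\lec|x|^{-\beta}.
\end{equation}
Indeed, $s^{-1}|F(y/\sqrt s)|\le s^{-1+\beta/2}|y|^{-\beta}$. We use the first
bound in \eqref{kest} for $|y|<|x|/2$ and the second for $|y|\ge|x|/2$. In both
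regions the $y$-integral is $O(\tau^{-1}s^{-1+\beta/2}|x|^{-\beta})$, which is
integrable in $s$.

We apply \eqref{weight} to $F=U\otimes U$ with $\beta=3/4$, $3/2$ and $2$ in turn,
using \eqref{U0} and $V\in L^\infty$ after each step. This proves \eqref{dec1}.

{\it Step 4. Data of class $C^1$.} Write
\[
V=\cB(U_0\otimes U_0)+\cB(U_0\otimes V+V\otimes U).
\]
The tensor in the last term is $O(\bka x^{-3})$ by \eqref{dec1}. So
\eqref{weight} bounds that term by $C|x|^{-\beta}$ for every $\beta<3$.

In the first term we integrate by parts, using $U_0|_{\pd K}=0$. By \eqref{U0},
\eqref{dU0} and \eqref{Green},
\[
|\cB(U_0\otimes U_0)(x)|\lec\int_0^1\!\!\int_K
\frac{s^{-\de/2}\,y_3^{-\de}\,|y|^{2\de-3}}{(|x-y|+\tau)^3}\,dy\,ds .
\]
The region $|y|<|x|/2$ contributes $O(|x|^{\de-3})$. The rest contributes
$O(|x|^{2\de-3})$, because
\[
\int_K\frac{y_3^{-\de}\,dy}{(|x-y|+\tau)^3}
\lec\int_0^\infty\frac{y_3^{-\de}\,dy_3}{|x_3-y_3|+\tau}\lec\tau^{-\de}.
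\]
Since $\de$ is arbitrarily small and $V$ is bounded, \eqref{dec2} follows.

{\it Step 5. Optimality.} For $\vp\in\cV$, the equation for $v$ gives
\[
(v(t),\vp)=\int_0^t\big[(v,\Delta\vp)+(u\otimes u,\nb\vp)\big]\,ds
=t\,(a\otimes a,\nb\vp)+o(t)\qquad(t\to0).
\]
If $V=o(|x|^{-3})$, then $v(t)=o(t)$ uniformly on the support of $\vp$. In that
case $a\cdot\nb a$ must be a gradient.

In cylindrical coordinates $(\varrho,\theta,x_3)$, take
$a=|x|^{-1}f(x_3/|x|)\,e_\theta$ with $0\ne f\in C_c^\infty(0,1)$. This field is
admissible, smooth away from the origin, and zero near $\pd K\setminus\{0\}$. We
have $a\cdot\nb a=-|a|^2e_\varrho/\varrho$, which is a gradient only if $|a|^2$
does not depend on $x_3$. That would force $a=0$. Hence $V$ is not
$o(|x|^{-3})$ for these data.
\end{proof}

\end{document}
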